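# Complex curves in the ball bounded by Cantor sets, and the cubic law in Vitushkin's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a smooth complex curve through the centre of the unit ball of $\mathbb C^2$ whose boundary is a Cantor set. We also construct Cantor sets in the unit sphere, of Hausdorff dimensions 2 and 1, whose rational hull and polynomial hull respectively contain any prescribed smaller concentric ball. Both dimensions are optimal. Finally, we prove Orevkov's conjecture that an algebraic curve through the centre with all boundary components shorter than $\varepsilon$ has at least $c\varepsilon^{-3}$ of them.

## 1. Introduction

Let $B$ be the open unit ball of $\mathbb C^2$ and $S=\partial B$. A *curve* in an open set is a closed analytic subset of pure dimension one. For a curve $A\subset B$ put $bA=\overline A\cap S$. For a compact set $E$, let $\widehat E$ be its polynomial hull and $\operatorname{rh}(E)\subset\widehat E$ its rational hull. Thus $x\in\operatorname{rh}(E)$ if every polynomial vanishing at $x$ has a zero on $E$.

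### Previous results

Vitushkin conjectured that a curve through the centre of $B$ has a boundary component whose length (or diameter, in the version of [J1]) exceeds an absolute constant. Orevkov [O] disproved this. Let $n(\varepsilon)$ be the least number of components of $A\cap S$ over algebraic curves $A\ni0$ for which all these components are shorter than $\varepsilon$. Orevkov proved
$$c\,\varepsilon^{-2}\le n(\varepsilon)\le C\varepsilon^{-3}$$
and conjectured that $\varepsilon^{-3}$ is the true order.

Behind Vitushkin's question lies the problem of how large the hull of a totally disconnected set can be. In $\mathbb C^2$, Rudin [R] found a Cantor set whose rational hull contains a curve. Vitushkin [V] found one whose polynomial hull has interior, and Henkin one whose rational hull has interior (see [I, §6]). Jöricke [J2] found one of Hausdorff dimension 1 whose polynomial hull has interior.

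Subsets of $S$ are more rigid: tame Cantor sets in $S$ are polynomially convex (see [FS] and [J1, Theorem a]). The strongest example I know in the sphere is Jöricke's wild Cantor set whose *polynomial* hull contains $r\overline B$, for any given $r<1$ [J1]. I know of no earlier Cantor set in $S$ that bounds a curve, or that has been shown not to be rationally convex.

### New results

Vitushkin's conjecture fails in the strongest possible way: every boundary component can be a point.

**Theorem 1.** *Let $f_0$ be holomorphic in $B$ with $f_0(0)=0$, and let $r<1$ and $\delta>0$. There is a holomorphic function $f$ on $B$, with $f(0)=0$ and $|f-f_0|<\delta$ on $r\overline B$, whose zero set $A$ is a smooth curve of finite area such that $bA$ is a Cantor set of Hausdorff dimension 2. The boundary of each component of $A$ is also such a set. If $f_0=z_1$, the area can be made less than $\pi+\delta$.*

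**Theorem 2.** *For every $r<1$ there is a Cantor set $E\subset S$ of Hausdorff dimension 2 with $r\overline B\subset\operatorname{rh}(E)$.*

**Theorem 3.** *For every $r<1$ there is a Cantor set $E\subset S$ of Hausdorff dimension 1 with $r\overline B\subset\widehat E$.*

Each of Theorems 2 and 3 contains the theorem of [J1]. The dimensions are optimal, because compact sets with $\mathcal H^2=0$ are rationally convex and those with $\mathcal H^1=0$ are polynomially convex [S, §1.6].

The last theorem is the inequality that replaces Vitushkin's conjecture.

**Theorem 4.** *There is an absolute constant $c>0$ with the following property. If a curve $A$ in a neighbourhood of $\overline B$ passes through $p\in B$, and the components of $A\cap S$ have lengths $\ell_1,\dots,\ell_n$, then*
$$\ell_1^3+\dots+\ell_n^3\ \ge\ c\,(1-|p|)^{3/2}.$$
*Together with Orevkov's upper bound [O, Corollary 6.3], this gives $n(\varepsilon)\asymp\varepsilon^{-3}$.*

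Orevkov also asked for the growth of the minimal degree of such algebraic curves. That question is not settled here.

### Methods

Orevkov cuts the boundary into short pieces by attaching chains of small discs along a spanning surface. This cannot simply be iterated to give a Cantor set: the short pieces may be linked, and then their spanning surfaces meet. We cut the spanning surface as well, by adding thin complex annuli along suitably knotted Legendrian curves. Knotting to correct a framing is in the spirit of Rudolph's quasipositive annuli [Ru]. To treat all points of a ball at once, we use pencils with base points on the cutting surface.

Theorem 3 develops Jöricke's observation [J1] that a union of thin tubes can have a thick hull. Theorem 4 is independent of the other results and uses Henkin's kernel for the tangential Cauchy–Riemann equation [H].

## 2. Logarithms off an open set

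Let $\eta=\operatorname{Im}(\bar z_1dz_1+\bar z_2dz_2)$. Its kernel $\xi$ on $S$ is the field of complex tangent lines. A real curve tangent to $\xi$ is called *Legendrian*.

Let $\mathcal O$ be the space of functions holomorphic near $\overline B$. For $f\in\mathcal O$ put
$$Z(f)=\{f=0\}\cap\overline B,\qquad \Gamma(f)=Z(f)\cap S.$$
Call $f$ *regular* if $0$ is a regular value of $f|_S$. Then $\Gamma(f)$ is a link transverse to $\xi$, which we orient as the boundary of $Z(f)$. By Sard's theorem, adding a generic small affine function vanishing at a given point of $B$ makes $f$ regular and makes $\Gamma(f)$ transverse to a given surface in $S$.

Areas of zero sets are counted with multiplicity. By the Poincaré–Lelong formula, the area measures converge weakly when the functions converge locally uniformly to a nonzero limit. So area is upper semicontinuous on compact sets and lower semicontinuous on open sets.

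For open $U\subset S$, let $\mathcal L(U)$ be the set of nonzero $f\in\mathcal O$ that have a continuous logarithm on $S\setminus U$. We use two facts.

**(L1)** The set $\mathcal L(U)$ is closed under products. Membership is preserved by homotopies through functions without zeros on $S\setminus U$, and in particular by small perturbations.

**(L2)** If $f\in\mathcal L(U)$ is regular, then $\Gamma(f)$ bounds a compact oriented embedded surface in $U$, possibly disconnected. Conversely, if $f$ is regular and $\Gamma(f)$ bounds a 2-chain in $U$, then $f\in\mathcal L(U)$.

For the first part of (L2), extend the logarithm to a neighbourhood of $S\setminus U$. Use it and a cutoff to deform $f/|f|$, away from $\Gamma(f)$, to a circle-valued map equal to $1$ near $S\setminus U$. Then take the closure of a regular level other than $1$. For the converse, the winding number of $f$ along a loop is the linking number of the loop with $\Gamma(f)$. It vanishes if the loop misses the chain.

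Define
$$H(U)=\{x\in B:\ f(x)=0\text{ for some }f\in\mathcal L(U)\}.$$
Clearly $H(S)=B$.

**Lemma 2.1.** $H(U)\subset\operatorname{rh}(\overline U)$.

*Proof.* Let $f\in\mathcal L(U)$ vanish at $x\in B$. We may assume that $f$ is regular. If a polynomial $q$ has no zeros on $\overline U$, then $\int_{\Gamma(f)}dq/q=0$ by (L2) and Stokes' theorem. By the argument principle, $q$ has no zeros on $Z(f)$. ∎

## 3. Cutting along a wall

Fix an open set $U\subset S$, a relatively open set $\Omega\subset\overline B$ containing $U$, and numbers $r<1$ and $\delta>0$. Call $P\in\mathcal O$ *negligible* if
$$Z(P)\subset\Omega,\qquad \operatorname{area}Z(P)<\delta,\qquad |P-1|<\delta\ \text{ on }r\overline B.$$
If $P$ has no zeros on $r\overline B$, the last condition can be arranged by multiplying $P$ by $e^{-q}$, where $q$ is a Taylor polynomial of $\log P$.

Fix also one of the four real coordinates $h$ on $\mathbb C^2$, and numbers $a\in(-1,1)$ and $\varepsilon>0$. Put
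$$W=S\cap\{h=a\},\qquad V_+=S\cap\{h>a-\varepsilon\},\qquad V_-=S\cap\{h<a+\varepsilon\}.$$

A *pinned pencil* is a family $f_c=f+c\phi$, $|c|\le1$, with these properties:

- $f$ is regular and $\Gamma(f)$ is transverse to $W$. The points of $\Gamma(f)\cap W$ are called *pins*.
- $\phi$ vanishes to second order at every pin.
- For all $c$ we have $f_c\in\mathcal L(U)$, $Z(f_c)\subset\Omega$ and $\Gamma(f_c)\cap W=\Gamma(f)\cap W$.

Suppose that $f\in\mathcal L(U)$ has the first property and $Z(f)\subset\Omega$. Then
$$\phi=\tau\prod_{p\text{ a pin}}(1-\langle z,p\rangle)^2\tag{1}$$
gives a pinned pencil for small $\tau>0$. Indeed, $|\phi|<|f|$ then holds on $S\setminus U$, on $\overline B\setminus\Omega$, and, by transversality, on $W$ away from the pins. This $\phi$ has no zeros in $B$.

### Cutting the boundary

**Lemma 3.1.** *Let $f_{j,c}=f_j+c\phi_j$, $1\le j\le m$, be pinned pencils with pairwise disjoint sets of pins. There are negligible functions $P_j$, zero-free functions $\psi_j\in\mathcal O$, and disjoint open sets $N_\pm\subset V_\pm$ with the following property. For all sufficiently small $\lambda$ with $\operatorname{Re}\lambda>0$, the functions*
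$$g_{j,c}=f_{j,c}P_j+\lambda\psi_j$$
*belong to $\mathcal L(U)$ and satisfy $Z(g_{j,c})\subset\Omega$ and $\Gamma(g_{j,c})\subset N_+\cup N_-$.*

*Proof.* Put $X=\bigcup_{j,c}\Gamma(f_{j,c})$ and $G=U\cap V_+\cap V_-$. The compact set $X$ meets $W$ exactly in the pins. Near a pin $p$ of the $j$-th pencil, $X$ lies in $\{|f_j|\le C|z-p|^2\}$. Hence the directions of $z-p$, for $z\in X$ tending to $p$, converge to the tangent line of $\Gamma(f_j)$ at $p$. This line is transverse to both $W$ and $\xi_p$.

A *circle* will mean the intersection of $S$ with a complex line that meets $B$. It is oriented as the boundary of its disc.

*Step 1: pairing the pins.* Span $\Gamma(f_j)$ by a surface in $U$ transverse to $W$. The arcs of its intersection with $W$ divide the pins of $f_j$ into pairs $(p,q)$, where $h$ increases along $\Gamma(f_j)$ at $p$ and decreases at $q$. Perturb the arc from $p$ to $q$ within $W\cap U$ so that its interior avoids all pins. Let $O$ be the component of $G\setminus X$ containing this interior.

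Every sufficiently small circle through $p$ lies in $O\cup\{p\}$. To see this, remove from a small neighbourhood of $p$ a narrow double cone around the tangent line of $\Gamma(f_j)$. What remains is connected and misses $X$. It contains the initial part of the open arc. It also contains every small circle through $p$, with $p$ removed, because the chords of such a circle are almost parallel to $\xi_p$. The same holds at $q$.

Choose such circles $C_p$, pairwise disjoint, at all the pins.

*Step 2: chains of circles* (compare [O, §3]). For a pair $(p,q)$, choose $u\in C_p\setminus\{p\}$ and $v\in C_q\setminus\{q\}$. The vector fields $(-\bar z_2,\bar z_1)$ and $i(-\bar z_2,\bar z_1)$ span the contact structure $\xi$. By Chow's theorem, $u$ and $v$ can be joined in $O$ by finitely many integral arcs of these fields.

If $z,z'$ lie on one such arc, then $\langle z,z'\rangle$ is real, so the circle through $z$ and $z'$ has diameter $|z-z'|$. A fine subdivision $u=u_0,u_1,\dots,u_k=v$ therefore gives circles $C_i\ni u_{i-1},u_i$ in $O$ whose discs have arbitrarily small total area.

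Given a point $z\in S$ and a finite union $Y$ of circles, the circles through $z$ that meet $Y\setminus\{z\}$ fill a null set. Using this, move $u_1,\dots,u_{k-1}$ slightly in turn. For $u_{k-1}$, impose the condition with respect to both $u_{k-2}$ and $u_k$. We obtain a chain
$$C_p,\ C_1,\dots,C_k,\ C_q$$
in which consecutive circles meet only at the corresponding $u_i$ and there are no other intersections. Treating the pairs in turn, we also make different chains disjoint.

Let $P_j$ be the product of affine equations of the circles in the chains of the $j$-th pencil. If the circles are small enough, each lies in a round ball contained in $U$, so $P_j\in\mathcal L(U)$. After normalization, $P_j$ is negligible.

*Step 3: signs.* Let $X^*$ be the union of $X$ and all the circles. Call the pins and the points $u_i$ *nodes*. Give each point of $X\setminus W$ the sign of $h-a$.

Each circle has two nodes, ordered along its chain from $p$ to $q$. Give the sign $-$ to the open oriented arc running from the first node to the second, and the sign $+$ to the other open arc. At every node two oriented branches now cross. Along one the sign changes from $-$ to $+$, and along the other from $+$ to $-$.

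*Step 4: smoothing.* Let $y$ be a node belonging to the $j$-th pencil. Let $\alpha,\beta$ be affine equations of the complex tangent lines of the two branches of $\{f_jP_j=0\}$ at $y$. These lines are distinct and both differ from $\xi_y$. So we can scale $\alpha$ and $\beta$ to have
$$\alpha+\beta=i(1-\langle z,y\rangle).$$
Then $\operatorname{Im}(\alpha+\beta)$ is positive in $B$ and equals $|z-y|^2/2$ on $S$.

It follows that $s=\operatorname{Re}(\alpha-\beta)$ has positive derivative along one oriented branch and negative derivative along the other. After exchanging $\alpha$ and $\beta$ if necessary, the sign on $X^*\setminus\{y\}$ near $y$ is the sign of $s$. On $S\cap\{s=0\}$ we have
$$4\alpha\beta=(\alpha+\beta)^2-(\alpha-\beta)^2=|\alpha+\beta|^2+|\alpha-\beta|^2+O(|z-y|^3).\tag{2}$$

Uniformly in $c$,
$$f_{j,c}P_j=\kappa_y\,b_y(c)\,\alpha\beta+O(|z-y|^3),\qquad\kappa_y\ne0.$$
Here $b_y\equiv1$ if $y$ is a pin. Otherwise $b_y(c)=1+c\phi_j(y)/f_j(y)$, which has no zero for $|c|\le1$ because $y\notin X$. In both cases $\operatorname{Re}b_y$ has a positive lower bound.

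Let $\psi_j$ be the exponential of a polynomial, with $\psi_j(y)=\kappa_y$ at all nodes of the $j$-th pencil. By (2), there are small disjoint closed neighbourhoods $D_y\subset G$ of the nodes such that:

- the signs on $X^*\cap D_y$ are as just described;
- $f_{k,c}P_k$ has no zeros in $D_y$ for $k\ne j$;
- $\operatorname{Re}(f_{j,c}P_j/\psi_j)\ge0$ on $D_y\cap\{s=0\}$.

Thus, for small $\lambda$ with $\operatorname{Re}\lambda>0$, no function $g_{k,c}$ vanishes on $D_y\cap\{s=0\}$.

Let $T_\pm\subset V_\pm$ consist of the points of $X^*$ with sign $\pm$ together with the sets $D_y\cap\{\pm s>0\}$. Neither of $T_+,T_-$ meets the closure of the other, so they have disjoint open neighbourhoods $N_\pm\subset V_\pm$. For small $\lambda$, each $\Gamma(g_{j,c})$ lies in the neighbourhood $N_+\cup N_-\cup\bigcup_yD_y$ of $X^*$. It avoids the sets $D_y\cap\{s=0\}$, so it lies in $N_+\cup N_-$. The other assertions follow from (L1) and compactness. ∎

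### Cutting the spanning surface

The Thurston–Bennequin number $tb(k)$ of a Legendrian knot $k$ is its linking number with its push-off in the direction $i\dot k$. We use three standard facts [G, EH]:

- every knot can be $C^0$-approximated by Legendrian knots;
- a stabilization lowers $tb$ by 1;
- a connected sum with the Legendrian right-handed trefoil with $tb=1$ raises $tb$ by 2.

The last two operations can be performed in an arbitrarily small ball.

**Lemma 3.2.** *Let $T\subset U$ be a smooth closed solid torus. Let $l_+,l_-\subset\partial T$ be disjoint, oppositely oriented longitudes, with any framing. There are a regular negligible function $Q$ with $\Gamma(Q)\subset\operatorname{int}T$, and disjoint compact oriented surfaces $F_\pm\subset T$, such that*
$$F_\pm\cap\partial T=l_\pm,\qquad \partial(F_++F_-)=\Gamma(Q)-l_+-l_-.$$

*Proof.* Let $k\subset\operatorname{int}T$ be a Legendrian knot homologous to $l_+$ in $T$, and let $k'$ be its push-off. The cycle $k'-l_+$ bounds in $T$. So in $T\setminus k$ it is homologous to a multiple of the meridian of $k$, and the multiple is $tb(k)-\operatorname{lk}(l_+,k)$. The second term depends only on the homology class of $k$ in $T$. By the facts above, we can choose $k$ so that
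$$k'\text{ is homologous to }l_+\text{ in }T\setminus k.\tag{3}$$

We may take $k$ real analytic. Indeed, pushing $k$ in the directions $\pm i\dot k$ makes $\int\eta$ take both signs. Hence $k$ is a $C^1$ limit of real analytic loops $\gamma:\mathbb R/\mathbb Z\to S$ with $\int_\gamma\eta=0$. The loops
$$\varphi(x)=\exp\Big(-i\int_0^x\gamma^*\eta\Big)\,\gamma(x)$$
are closed, real analytic and Legendrian, and they also tend to $k$ in $C^1$. Condition (3) is stable under this approximation.

The parametrization $\varphi$ extends to a holomorphic embedding of a thin annulus $\{|y|\le y_0\}\subset\mathbb C/\mathbb Z$. On the real axis, $|\varphi|=1$ and $\langle\varphi',\varphi\rangle=0$. Since $\Delta|\varphi|^2=4|\varphi'|^2$, we get
$$|\varphi(x+iy)|^2=1+2|\varphi'(x)|^2y^2+O(y^3).$$
Take $y_0$ small and then $t<1$ close to 1. The image of $t\varphi$ cuts out a closed submanifold of a ball slightly larger than $\overline B$. It is transverse to $S$ and meets $\overline B$ in an annulus which shrinks to $k$, with area tending to zero, as $t\to1$. This annulus is therefore $Z(Q)$ for a regular negligible $Q$.

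Its radial projection to $S$ is an embedded annulus with core $k$, tangent to $\xi$ along $k$. So the two components $k_\pm$ of $\Gamma(Q)$ lie on the boundary of a tubular neighbourhood $T'$ of $k$ and are parallel to $k'$. They are oppositely oriented; let $k_+$ be oriented like $k$.

By (3), the cycle $k_+-l_+$ bounds a properly embedded oriented surface $F_+$ in $T\setminus\operatorname{int}T'$. Let $F_-$ be a parallel copy with the opposite orientation. An isotopy in a collar of the two boundary tori, disjoint from $F_+$, moves the boundary curves of $F_-$ to $k_-$ and $l_-$. ∎

**Lemma 3.3.** *Let $g_{j,c}$ be as in Lemma 3.1, with every $g_{j,0}$ regular. There are negligible functions $Q_j$ and disjoint open sets $U_\pm\subset U\cap V_\pm$ such that $g_{j,c}Q_j\in\mathcal L(U_+\cup U_-)$ for all $j,c$.*

*Proof.* The sets
$$Y_\pm=(S\setminus V_\mp)\cup\bigcup_{j,c}\big(\Gamma(g_{j,c})\cap N_\pm\big)$$
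are compact and disjoint. Let $W'$ be a regular zero level of a smooth function on $S$ that is positive on $Y_+$ and negative on $Y_-$. Span $\Gamma(g_{1,0})$ by a surface $\Sigma\subset U$ transverse to $W'$. Since $\partial\Sigma$ misses $W'$, the intersection $\Sigma\cap W'$ consists of closed curves.

Surround these curves by thin disjoint solid tori in $U\setminus(Y_+\cup Y_-)$, each meeting $\Sigma$ in an annulus. Removing the interiors of the annuli leaves two surfaces $\Sigma_\pm$, one on each side of $W'$. On each torus they have new boundary curves $l_\pm$.

Apply Lemma 3.2 in each torus, with a smaller $\delta$, and glue $F_\pm$ to $\Sigma_\pm$. Let $Q_1$ be the product of the functions obtained. We get disjoint compact surfaces $\Sigma'_\pm\subset U\setminus Y_\mp$ whose union has boundary $\Gamma(g_{1,0}Q_1)$.

Replace $Y_\pm$ by $Y_\pm\cup\Sigma'_\pm$ and repeat for $j=2,\dots,m$. Finally take disjoint open neighbourhoods of the resulting sets $Y_\pm$, and let $U_\pm$ be their intersections with $U$. Then $U_\pm\subset V_\pm$. By (L2), $g_{j,0}Q_j\in\mathcal L(U_+\cup U_-)$. By (L1), the same holds for every $c$. ∎

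**Proposition 3.4.** *Let $\varepsilon>0$.*

*(a) If $K\subset H(U)$ is compact, there is an open set $U'\subset U$, with all components of diameter at most $6\varepsilon$, such that $K\subset H(U')$.*

*(b) If $f\in\mathcal L(U)$, $f(0)=0$ and $Z(f)\subset\Omega$, there are an open set $U'\subset U$, with all components of diameter at most $6\varepsilon$, and a function $g\in\mathcal L(U')$ such that*
$$g(0)=0,\quad Z(g)\subset\Omega,\quad |g-f|<\delta\text{ on }r\overline B,\quad \operatorname{area}Z(g)<\operatorname{area}Z(f)+\delta.$$

*Proof.* It suffices to obtain the conclusions with $U'=U_+\cup U_-$ for one wall $W$. We then repeat the operation for all four coordinates and all $a\in\varepsilon\mathbb Z\cap(-1,1)$. On a component of the final set, the range of a coordinate contains no interval $[a-\varepsilon,a+\varepsilon]$, so it has length at most $3\varepsilon$.

(a) Take $\Omega=\overline B$, $\delta=1/2$ and $r\overline B\supset K$. Suppose, say, that $h$ is the real or imaginary part of $z_1$. The rotations of $z_2$ preserve $W$ and have exactly two fixed points on it.

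For each $x\in K$, choose a regular $f\in\mathcal L(U)$ with $f(x)=0$ such that $\Gamma(f)$ is transverse to $W$ and avoids these two points. Form the pinned pencil (1). Finitely many of the open sets $\{|f_j|<|\phi_j|/2\}$ cover $K$. Rotate each of these pencils by a small generic angle. They remain pinned pencils, the sets still cover $K$, and the sets of pins become disjoint.

Apply Lemma 3.1. By Sard's theorem we can choose $\lambda$ so that all $g_{j,0}$ are regular and $|\lambda\psi_j|<|P_j\phi_j|/2$ on $K$. Each $x\in K$ is then a zero of some $g_{j,c}$, with
$$c=-\frac{f_j(x)}{\phi_j(x)}-\frac{\lambda\psi_j(x)}{P_j(x)\phi_j(x)},\qquad |c|<1.\tag{4}$$
Lemma 3.3 gives $K\subset H(U_+\cup U_-)$.

(b) After adding a small linear function to $f$, argue in the same way with $K=\{0\}$, one pencil and no rotation. Keep the given $\Omega$ and $r$, and use a much smaller $\delta$. Put $g=g_{1,c}Q_1$, with $c$ given by (4) at $x=0$. As $\lambda\to0$ we have $c\to0$, so $g_{1,c}\to fP_1$ near $\overline B$. The estimates follow because $P_1$ and $Q_1$ are negligible. ∎

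## 4. Proof of Theorem 1

Call a sequence of open sets $S=U_0,U_1,U_2,\dots$ *$d$-fine* if, for every $k\ge1$:

- $\overline U_k\subset U_{k-1}$;
- the components of $U_k$ have diameter at most $1/k$;
- $U_k$ is covered by balls with $\sum\operatorname{diam}^{d+1/k}<1/k$.

Then $\bigcap U_k$ is compact and totally disconnected, and its Hausdorff dimension is at most $d$.

We may assume that $f_0$ is a nonzero polynomial. Fix $r<r_1<r_2<\dots$ tending to 1, and put $U_0=S$ and $\Omega_0=\overline B$. We construct functions $f_k\in\mathcal L(U_k)$ and relatively open sets $\Omega_k\subset\overline B$ with
$$f_k(0)=0,\qquad Z(f_k)\subset\Omega_k,\qquad\Omega_k\cap S=U_k,\qquad\overline\Omega_k\subset\Omega_{k-1}.$$

Apply Proposition 3.4(b) to $f_{k-1},U_{k-1},\Omega_{k-1}$, with radius $r_k$, tolerance $\delta_k$ and $\varepsilon=1/(6k)$. This gives $U'$ and $g$. Let $f_k$ be $g$ plus a generic small linear function. Then $f_k$ has the same properties as $g$, is regular, and satisfies $df_k\ne0$ on $Z(f_k)$.

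By (L2), $\Gamma(f_k)$ bounds a compact surface in $U'$. Let $U_k$ be a neighbourhood of this surface, thin enough for the sequence to be 2-fine. Again by (L2), $f_k\in\mathcal L(U_k)$. To obtain $\Omega_k$, take a small neighbourhood of $Z(f_k)\cup\overline U_k$ in $\overline B$ and remove $S\setminus U_k$.

Choose the $\delta_k$ successively so that $\sum\delta_k<\delta$ and so that the limit $f=\lim f_k$ satisfies $|f|+|df|>0$ on every $r_k\overline B$. This is possible by the Cauchy estimates. Then $A=\{f=0\}$ is a smooth curve through 0, of area less than $\operatorname{area}Z(f_0)+\delta$. By Hurwitz's theorem, $A\subset\overline\Omega_k$ for every $k$. Hence $bA\subset\bigcap U_k$, so $bA$ is totally disconnected and has dimension at most 2.

Let $A'$ be $A$ or one of its components. The set $bA'$ is nonempty by the maximum principle. If $p$ were an isolated point of $bA'$, the Remmert–Stein theorem would make $A'\cup\{p\}$ a curve near $p$. On it $|\langle z,p\rangle|$ would have a strict maximum at $p$, which is impossible. So $bA'$ is a Cantor set.

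Finally, suppose that $\mathcal H^2(bA')=0$, and take $x\in A'$. Some affine function $q$ vanishes at $x$ and has no zeros on $bA'$. Since $bA'$ is totally disconnected, $q$ has a logarithm near $bA'$, and hence on $A'\cap tS$ for $t$ close to 1. This contradicts the argument principle. So the dimension is exactly 2. ∎

## 5. Proofs of Theorems 2 and 3

**Lemma 5.1.** *Let $f$ be regular, with $\Gamma(f)\subset U$ and $f(x)=0$ for some $x\in B$. There are a neighbourhood $V\subset B$ of $x$, a compact set $X'\subset U$, a constant $C$, and, for all large $N$, compact sets $X_N\subset X'$ with the following properties.*

*(a) $V\subset\widehat{X_N}$, and $X_N$ is covered by $CN2^N$ balls of radius $2^{-N}$.*

*(b) If $f\in\mathcal L(U)$, there is a finite union $Y\subset U$ of compact smooth surfaces such that $V\subset H(U')$ for every open neighbourhood $U'$ of $Y$ in $S$.*

*Proof.* Choose an affine function $\ell$ with $\ell(x)=0$ and no zeros on $\Gamma(f)$. Scale it so that, for all $|\nu|\le2$, the function $f-\nu\ell$ is regular and $\Gamma(f-\nu\ell)\subset U$. Then $F=f/\ell$ is a submersion on the compact set $X'=S\cap\{|F|\le2\}\subset U$.

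Put $\rho=\max(|f|,|\ell|)$ and define
$$V=\{y\in B:\ \rho(y)<\tfrac12\min_S\rho\},\qquad X_N=S\cap\{|f^N-\ell^N|\le2^{1-N}\rho^N\}.$$
For $y\in V$, the function
$$g_y=f^N-\ell^N-f(y)^N+\ell(y)^N$$
vanishes at $y$ and satisfies
$$|g_y-(f^N-\ell^N)|<|f^N-\ell^N|\quad\text{on }S\setminus X_N.\tag{5}$$
Thus $\Gamma(g_y)\subset X_N$, and $y\in\widehat{X_N}$ by the maximum principle.

On $X_N$ we have $|F^N-1|\le2^{2-N}$. For large $N$, it follows that $F$ is within $2^{-N}$ of an $N$-th root of unity there. So $X_N$ lies in $N$ tubes of width $O(2^{-N})$ around links of bounded length. This proves (a).

For (b), span $\Gamma(f-\ell)$ by a surface $\Sigma\subset U$, and put $Y=\Sigma\cup(S\cap\{|F|=1\})$. Let $U'\supset Y$ be open. By (L2), $f-\ell\in\mathcal L(U')$. By (L1), $f-\nu\ell\in\mathcal L(U')$ whenever $|\nu|=1$. Therefore
$$f^N-\ell^N=\prod_{\nu^N=1}(f-\nu\ell)\in\mathcal L(U').$$
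For large $N$ we have $X_N\subset U'$, and then (5) gives $g_y\in\mathcal L(U')$. ∎

In the next two proofs it suffices to find a totally disconnected compact set with the stated hull and at most the stated dimension. Adding a sufficiently small Cantor set of dimension zero at each isolated point then produces a Cantor set. The lower bounds on the dimension were recalled in §1. Put $K=r\overline B$.

**Proof of Theorem 2.** Start with $U_0=S$, and suppose that $K\subset H(U_{k-1})$. Proposition 3.4(a) gives an open set $U'\subset U_{k-1}$, with components of diameter at most $1/k$, such that $K\subset H(U')$.

By Lemma 5.1(b) and the compactness of $K$, there is a finite union $Y\subset U'$ of compact surfaces such that $K\subset H(U_k)$ for every neighbourhood $U_k$ of $Y$. Taking $U_k$ thin enough, we obtain a 2-fine sequence.

Let $E=\bigcap U_k$. A polynomial with no zeros on $E$ has none on some $\overline U_k$. By Lemma 2.1 it has none on $K$. ∎

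**Proof of Theorem 3.** We construct a 1-fine sequence $U_k$ and compact sets $E_k\subset U_k$ with $K\subset\operatorname{int}\widehat{E_k}$. Then $E=\bigcap U_k$ satisfies $K\subset\widehat E$. Start with $E_0=U_0=S$.

Given $E_{k-1}$, choose $t<1$ so close to 1 that $K\subset\operatorname{int}(t\widehat{E_{k-1}})$. We also require that, for each $p\in E_{k-1}$, the circle $S\cap\{\langle z,p\rangle=t\}$ lies in
$$U_{k-1}\cap\{|z-p|<1/(4k)\}.$$
Apply Lemma 5.1(a) to this open set, the function $\langle z,p\rangle-t$ and the point $tp$. Finitely many of the resulting neighbourhoods $V_1,\dots,V_m$ cover $tE_{k-1}$. Let $X_{j,N}\subset X'_j$ be the associated sets. They have diameter at most $1/(2k)$.

There is a neighbourhood $\mathcal G$ of the identity in $SU(2)$, independent of $N$, such that for all $R_1,\dots,R_m\in\mathcal G$ the sets $R_jV_j$ cover $tE_{k-1}$ and $R_jX'_j\subset U_{k-1}$. Choose the $R_j$ independently according to normalized Haar measure on $\mathcal G$.

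For $i\ne j$, the images under $R_i$ and $R_j$ of two given balls of radius $2^{-N}$ in $S$ meet with probability $O(2^{-3N})$. So the probability that two of the sets $R_jX_{j,N}$ meet is
$$O\big((N2^N)^2\,2^{-3N}\big)=O(N^22^{-N}).$$
For large $N$ we can therefore make these sets pairwise disjoint. Let $E_k$ be their union.

The hull $\widehat{E_k}$ contains $tE_{k-1}$, hence also $t\widehat{E_{k-1}}$, which is a neighbourhood of $K$. The covering in Lemma 5.1(a) has $\sum\operatorname{diam}^{1+1/k}=O(N2^{-N/k})$, which is less than $1/k$ for large $N$. A sufficiently thin neighbourhood $U_k$ of $E_k$ completes the step. ∎

## 6. Proof of Theorem 4

Let $\omega=dz_1\wedge dz_2$. For a smooth singular 2-chain $\Sigma=\sum n_i\Sigma_i$ in $S$ with integer coefficients, put
$$M(\Sigma)=\sum|n_i|\int|\Sigma_i^*\omega|.$$
We show that $M$ is bounded below on chains spanning the boundary of a curve through 0, while a boundary component of small length $\ell$ can be spanned with $M=O(\ell^3)$.

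Let $\sigma$ be the invariant probability measure on $S$, and let
$$L=\zeta_2\,\partial/\partial\bar\zeta_1-\zeta_1\,\partial/\partial\bar\zeta_2 .$$
A computation at $(1,0)$ and $SU(2)$-invariance give
$$d\psi\wedge\omega=-4\pi^2\,(L\psi)\,d\sigma\quad\text{on }S.\tag{6}$$

**Lemma 6.1.** *Let $u\in L^1(\sigma)$. Suppose that a measure $\mu$ satisfies $\int u\,L\psi\,d\sigma=\int\psi\,d\mu$ for all $\psi\in C^\infty(S)$. Then $\inf_{q\in\mathcal O}\|u-q\|_{L^1(\sigma)}\le2\|\mu\|$.*

*Proof.* For $z,\zeta\in S$ put $w=\langle z,\zeta\rangle$ and $D=\bar z_1\bar\zeta_2-\bar z_2\bar\zeta_1$. With $L$ acting in $\zeta$,
$$Lw=\overline D,\qquad L\bar w=0,\qquad LD=-\bar w,\qquad |D|^2=1-|w|^2.$$
For $0<t<1$, consider the regularized Henkin kernel $K_t=tD/|1-tw|^2$. These identities give
$$LK_t=\frac{t(t-\bar w)}{(1-t\bar w)(1-tw)^2}=\frac1{(1-tw)^2}-J_t,\qquad J_t=\frac{1-t^2}{(1-t\bar w)(1-tw)^2}.$$

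When one of $z,\zeta$ is fixed, $w$ is uniformly distributed in the unit disc. Hence
$$\int|K_t|\,d\sigma(z)=\int_0^1\frac{t\sqrt{1-\rho^2}}{1-t^2\rho^2}\,2\rho\,d\rho\le2.$$

By (6), $\int LK_t\,d\sigma(\zeta)=0$, so $\int J_t\,d\sigma(\zeta)=1$. Also $|J_t|=(1-t^2)|1-tw|^{-3}$ has uniformly bounded integral in each variable. It tends to zero uniformly away from the diagonal as $t\to1$. So $J_t$ is an approximate identity on $L^1(\sigma)$.

The function $q_t(z)=\int(1-tw)^{-2}u(\zeta)\,d\sigma(\zeta)$ belongs to $\mathcal O$, and
$$q_t-\int J_t\,u\,d\sigma(\zeta)=\int K_t\,d\mu(\zeta).$$
The right side has $L^1$ norm at most $2\|\mu\|$. Now let $t\to1$. ∎

**Proposition 6.2.** *If $f$ is regular, $f(0)=0$ and $\partial\Sigma=\Gamma(f)$, then $M(\Sigma)\ge\pi\log2$.*

For comparison, the hemisphere spanning the boundary of a complex line through 0 has $M=\pi^2/2$.

*Proof.* Let $\Sigma_0$ be the closure of a regular level set of $f/|f|$ in $S$, oriented so that $\partial\Sigma_0=\Gamma(f)$. On its complement $f$ has a logarithm $u_0\in L^1(\sigma)$ with bounded imaginary part, which jumps by $2\pi i$ across $\Sigma_0$. Since $df\wedge\omega=0$, Stokes' theorem gives
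$$\int_Su_0\,d\psi\wedge\omega=\pm2\pi i\int_{\Sigma_0}\psi\,\omega.$$
(A tube of radius $\rho$ around $\Gamma(f)$ contributes $O(\rho|\log\rho|)$.)

The cycle $\Sigma-\Sigma_0$ bounds an integer 3-chain, whose multiplicity is an integer-valued $L^1$ function. Add $\pm2\pi i$ times this function to $u_0$. We obtain $u\in L^1(\sigma)$ with
$$e^u=f\ \text{ a.e.},\qquad\int_Su\,d\psi\wedge\omega=\pm2\pi i\int_\Sigma\psi\,\omega.$$
By (6), Lemma 6.1 applies with $\|\mu\|\le M(\Sigma)/(2\pi)$. So for any $b>M(\Sigma)/\pi$ there is $q\in\mathcal O$ with $\|u-q\|_{L^1(\sigma)}<b$.

The holomorphic function $F=fe^{-q}-1$ satisfies $|F(0)|=1$ and $|F|\le e^{|u-q|}-1$ almost everywhere on $S$. The function $\log|F|$ is subharmonic, and $x\mapsto\log(e^x-1)$ is increasing and concave. Hence
$$0=\log|F(0)|\le\int\log\big(e^{|u-q|}-1\big)\,d\sigma\le\log(e^b-1).$$
Thus $b\ge\log2$. ∎

**Lemma 6.3.** *If $f$ is regular, a component $\gamma$ of $\Gamma(f)$ of length $\ell\le1/2$ bounds a chain with $M\le C\ell^3$, where $C$ is absolute.*

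*Proof.* After a unitary map, $\gamma$ passes through $(0,1)$. Use the coordinates $(z_1,z_2)=(\zeta,\sqrt{1-|\zeta|^2}\,e^{is})$, with $|s|<\pi/2$. On $\gamma$ we have $|\zeta|\le\ell$, and
$$\eta=\operatorname{Im}(\bar\zeta\,d\zeta)+(1-|\zeta|^2)\,ds$$
is positive along $\gamma$. Hence $ds\ge-2\ell\,|d\zeta|$ there. Since $\int_\gamma ds=0$, it follows that $\int_\gamma|ds|\le4\ell^2$ and that $|s|\le4\ell^2$ on $\gamma$.

In these coordinates $\omega=iz_2\,d\zeta\wedge ds+O(|\zeta|)\,d\zeta\wedge d\bar\zeta$. The cone $\{(\tau\zeta,\tau s):0\le\tau\le1\}$ over $\gamma$ therefore satisfies
$$M\le C'\int_\gamma\big(|\zeta|\,|ds|+|s|\,|d\zeta|+|\zeta|^2|d\zeta|\big)\le C\ell^3.\qquad∎$$

**Proof of Theorem 4.** Let $f\in\mathcal O$ be a reduced equation of $A$. Suppose first that $f$ is regular. We may assume that all $\ell_i\le1/2$, since otherwise the inequality holds with $c=1/8$. By Lemma 6.3, $\Gamma(f)$ bounds a chain $\Sigma$ with $M(\Sigma)\le C\sum\ell_i^3$.

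An automorphism $\Phi$ of $B$ with $\Phi(p)=0$ extends holomorphically past $\overline B$, and on $S$ it satisfies
$$|\det\Phi'(z)|=\frac{(1-|p|^2)^{3/2}}{|1-\langle z,p\rangle|^3}\le3(1-|p|)^{-3/2}.$$
Proposition 6.2, applied to $f\circ\Phi^{-1}$ and $\Phi(\Sigma)$, gives
$$\pi\log2\le3C(1-|p|)^{-3/2}\sum\ell_i^3.$$

In general, $f(tz)$ is regular for almost every $t<1$. As $t\to1$, the link $A\cap tS$ splits into groups of components near the $n$ components of $A\cap S$. We claim that the $i$-th group has total length at most $2\ell_i+o(1)$.

Indeed, $|z|^2-1$ is a locally nonconstant real analytic function on the normalization of $A$. Near each point of its zero set, with finitely many exceptions, it has the form $\pm x^k$ in suitable real coordinates. There the nearby levels consist of at most two arcs, which converge in $C^1$. In $\rho$-neighbourhoods of the exceptional points, the levels have length $O(\rho)$ uniformly in $t$, by Crofton's formula and uniform finiteness for real analytic families. This proves the claim.

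The sum of the cubes of the lengths in a group is at most the cube of its total length. Applying the regular case and letting $t\to1$ proves the inequality, with $c$ divided by 8.

In particular, if $p=0$ and all $\ell_i<\varepsilon$, then $n\ge c\,\varepsilon^{-3}$. ∎
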